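\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\VCC}{\mathsf{VCC}^{*}}
\newcommand{\VTC}{\mathsf{VTC}^0}
\newcommand{\Vz}{\mathsf{V}^0}
\newcommand{\SB}{\Sigma_0^B}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}
\newcommand{\CCV}{\prob{Ccv}}
\newcommand{\CCVN}{\prob{Ccv}\ensuremath{\neg}}
\newcommand{\TCV}{\prob{Three-valued Ccv}}
\newcommand{\LFMM}{\prob{Lfmm}}
\newcommand{\VLFMM}{\prob{vLfmm}}
\newcommand{\TLFMM}{\prob{3Lfmm}}
\newcommand{\TVLFMM}{\prob{3vLfmm}}
\newcommand{\SM}{\prob{Sm}}
\newcommand{\MOSM}{\prob{MoSm}}
\newcommand{\WOSM}{\prob{WoSm}}
\newcommand{\GR}{\prob{Greedy}}
\newcommand{\gate}[1]{\langle #1\rangle}
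\newcommand{\prv}{\textup{($\VCC\vdash$)}\ }

\title{Comparator Circuits and the Gale--Shapley Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cook, L\^e and Ye proved that ten problems, among them comparator circuit
value, lexicographical first maximal matching and stable marriage, are
equivalent under many-one $\AC$-reductions, provably in their theory $\VCC$.
We give a short proof of this theorem. Earlier proofs reach comparator
circuits from stable marriage by way of Subramanian's fixed-point method. We
show that the Gale--Shapley algorithm can be used directly: once each person
is given one copy for each round, the algorithm becomes a greedy matching
procedure, and greedy matching is a comparator circuit. It follows that $\VCC$
proves the correctness of the Gale--Shapley algorithm, which Cook, L\^e and Ye
left open.
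\end{abstract}

\tableofcontents

\section{Introduction}

A comparator circuit acts on a row of wires, each carrying a bit. Each gate
sorts the bits on two of the wires, so bits can be moved but never copied. The
comparator circuit value problem ($\CCV$) asks for the final bit on a given
wire, and the problems reducible to it form the class $\CC$. Mayr and
Subramanian \cite{MS92,Sub94} showed that the lexicographical first maximal
matching problem ($\LFMM$) and the stable marriage problem ($\SM$) are complete
for $\CC$ under log-space reductions.

Cook, L\^e and Ye \cite{CLY11} strengthened this in two ways. They showed that
these three problems and seven variants are equivalent under many-one
$\AC$-reductions, and they proved the equivalence in a two-sorted theory
$\VCC$, whose only axiom beyond the base theory says that comparator circuits
can be evaluated. We give a new proof of this result, with both strengthenings
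(Theorem~\ref{thm:main}).

The hard step is the reduction from $\SM$ to $\CCV$. Following Subramanian, the
proof in \cite{CLY11} iterates a three-valued circuit until it reaches a fixed
point. It then rounds that fixed point to a Boolean one, establishes a
bijection between Boolean fixed points and stable marriages, and identifies the
optimal marriages among them. Cook, Filmus and L\^e \cite{CFL14} later gave
another account, which also uses three-valued logic and links Subramanian's
algorithm to that of Gale and Shapley \cite{GS62} through an intermediate
interval algorithm. Both papers regard the Gale--Shapley algorithm itself as
unsuited to comparator circuits, and \cite[Section~7]{CLY11} names the lack of
fan-out as the obstacle.

The present paper removes this obstacle. A man need not remember how far down
his list he has gone. Instead he sends out a fresh copy of himself in every
round. Each copy walks down his list, one woman per round, until it is taken.
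In every round each woman takes her favorite among the copies at her door. She
need not remember him either, since another copy of the same man will arrive in
the next round. The visits follow a timetable fixed by the men's lists, and no
choice is ever revoked. So this is a greedy matching procedure, and the men
chosen in round $t$ are exactly those held in round $t$ of the Gale--Shapley
algorithm. The two paragraphs proving Lemma~\ref{lem:sim}, together with the
classical analysis of that algorithm, replace the fixed-point machinery above.

Several ingredients come from earlier work. One comparator for each man--woman
pair in each iteration is already a feature of Subramanian's method, as
presented in \cite{CLY11}. Viewing deferred acceptance as a monotone iteration
on offers and rejections is familiar from Adachi \cite{Ada00}, Fleiner
\cite{Fle03}, and Hatfield and Milgrom \cite{HM05}. The double-rail simulation,
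the circuit for greedy matching, and the gadgets in Sections~\ref{sec:hard}
and~\ref{sec:tosm} are adapted from \cite{CLY11}, with some shortcuts. To our
knowledge, the new point is the exact simulation of Gale--Shapley by greedy
matching. We prove every reduction here and assume no lemma from \cite{CLY11}
or \cite{CFL14}. In particular we do not need their results on nondeterministic
log space.

\section{Preliminaries}

\subsection{Two-sorted theories}

We use the framework of Cook and Nguyen \cite{CN10}, with unary numbers and
binary strings. A $\SB$-formula has bounded number quantifiers and no string
quantifiers. We rely on the following standard facts
\cite[Chapters 4, 5 and 9]{CN10}.
\begin{itemize}
\item A polynomially bounded string function is in uniform $\AC$ iff its bits
are defined by a $\SB$-formula. The base theory $\Vz$ proves comprehension,
induction and minimization for $\SB$-formulas, with string parameters.
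\item The theory $\VTC$ is $\Vz$ plus the axiom that for all $X$ and $n$ there
is a sequence $c(0),\dots,c(n)$ with $c(0)=0$ and $c(y+1)=c(y)+X(y)$ for $y<n$.
It proves the pigeonhole principle: no string codes an injection of $n+1$
objects into $n$ objects.
\end{itemize}

\subsection{$\CCV$ and its variants}

A \emph{comparator circuit} is a sequence of gates $\gate{x,y}$ on a set of
wires. The gate $\gate{x,y}$ puts the minimum of the two current values on $x$
and the maximum on $y$. Thus if $x$ carries $1$ and $y$ carries $0$, it moves
the $1$ from $x$ to $y$, and we say that it \emph{fires}. Otherwise it changes
nothing. A gate $\gate{x,x}$ is a \emph{dummy}. The \emph{computation} of a
circuit on an input is the table of all wire values at all times. It is unique,
by induction on the gates. The theory $\VCC$ is $\Vz$ plus the axiom that every
comparator circuit has a computation on every Boolean input.

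Given a circuit, an input and a wire, $\CCV$ asks whether that wire outputs
$1$. In $\CCVN$ the circuit may also have gates that negate a wire. In $\TCV$
the values come from the ordered set $0<*<1$. A problem is
\emph{$\CC$-complete} if it is equivalent to $\CCV$ under many-one
$\AC$-reductions.

\subsection{The matching problems}

Consider a bipartite graph with ordered sets of bottom nodes and top nodes. Its
\emph{lfm-matching} is formed by letting each bottom node in turn take its
first unmatched neighbor, if it has one. $\LFMM$ asks whether a given edge is
in this matching, and $\VLFMM$ asks whether a given top node is matched.
$\TLFMM$ and $\TVLFMM$ are their restrictions to graphs of degree at most
three.

An instance of $\SM$ has $n$ men and $n$ women. Each person has a list of all
members of the other sex, best first, with positions numbered from $0$. A
\emph{marriage} is a perfect matching. It is \emph{stable} if no man and woman
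prefer each other to their spouses, and $\SM$ is the problem of finding a stable
marriage. A stable marriage is \emph{man-optimal} if no man does better in any
other stable marriage; clearly at most one is. $\MOSM$ asks whether a given
pair belongs to the man-optimal marriage, and $\WOSM$ is the same problem with
the sexes exchanged.

\subsection{Reductions and notation}

Each of the nine decision problems above takes an instance together with a
\emph{query}: a wire, an edge, a node or a pair. Its \emph{search form} asks
for the answers to all queries on the instance. It is this form that is
compared with the search problem $\SM$. A many-one $\AC$-reduction between
search problems is a pair of $\AC$ functions $F,G$ such that $G(I,Z)$ solves
$I$ whenever $Z$ solves $F(I)$.

We write $A\le B$ if there are $\AC$ maps $I\mapsto I'$ on instances and
$(I,q)\mapsto q'$ on queries such that $q$ has the same answer in $I$ as $q'$
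has in $I'$. This relation is transitive, and it gives many-one
$\AC$-reductions between both the decision forms and the search forms.
Well-formedness of inputs is a $\SB$ property, so we ignore malformed inputs.

The mark ($\VCC\vdash$) means that a statement is provable in $\VCC$. Our
proofs can be read in that theory as written. Being a computation, an
lfm-matching or a stable marriage is a $\SB$ property. Each string we introduce
is either the computation of a Boolean comparator circuit, supplied by the
axiom, or is defined from earlier strings by $\SB$ comprehension. Each
induction is on a $\SB$-formula in these strings. The only other principle used
is the pigeonhole principle, which Corollary~\ref{cor:php} provides.

\section{Greedy choice in the theory $\VCC$}

\subsection{$\CCVN\le\CCV$ and $\TCV\le\CCV$}

\begin{lemma}\label{lem:variants}
\prv Circuits with negation gates and three-valued circuits have computations,
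and both $\CCVN$ and $\TCV$ are equivalent to $\CCV$ under $\le$.
\end{lemma}

\begin{proof}
Both problems contain $\CCV$ as a special case.

To remove negations, give each wire $x$ a companion $\bar x$ with the opposite
input, and add a spare wire $e$ with input $0$. Replace each gate $\gate{x,y}$
by $\gate{x,y}$, $\gate{\bar y,\bar x}$ and a dummy. Replace each negation on
$x$ by $\gate{x,e}$, $\gate{\bar x,x}$, $\gate{e,\bar x}$. Each of these last
three gates moves a value onto a wire carrying $0$, so together they exchange
$x$ and $\bar x$ and restore $e$. By induction and De Morgan's laws, after each
triple $x$ has the value it has in the original circuit, and $\bar x$ has the
opposite value.

Now take a three-valued circuit, and run it twice, with the inputs $*$ replaced
first by $0$ and then by $1$. By induction, every value in the first run is at
most the corresponding value in the second. Read the pairs $00$, $01$, $11$ as
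$0$, $*$, $1$. Minimum and maximum act coordinatewise on these pairs, so the
result is the three-valued computation. A wire outputs $1$ there iff it does so
in the first run.
\end{proof}

\subsection{$\GR\le\CCV$}

An instance of the auxiliary problem $\GR$ has a set of \emph{items} and an
ordered set of \emph{choosers}. Each chooser has a list of $\ell$ slots, which
are blank or hold distinct items. In the \emph{outcome}, each chooser takes the
first item on her list that no earlier chooser has taken, if there is one. This
is a $\SB$ condition. A query asks whether a given chooser takes the item in a
given slot, or whether a given item is taken at all.

\begin{lemma}\label{lem:greedy}
\prv Every instance of $\GR$ has a unique outcome, and $\GR\le\CCV$.
\end{lemma}

\begin{proof}
Uniqueness follows by induction on the choosers. For existence, take a wire
with input $1$ for each item and a wire with input $0$ for each chooser. Let
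gate number $i\ell+k$ be $\gate{j,i}$ if slot $k$ of chooser $i$ holds item
$j$, and a dummy if that slot is blank. Ones move only from items to choosers.
So, by induction, a wire carries its input value exactly until some gate on it
fires. Hence $\gate{j,i}$ fires iff no earlier gate on $i$ or on $j$ has fired.
This says that the gates that fire form the outcome.

To test whether item $j$ is taken, negate wire $j$ at the end. To test whether
a gate $\gate{j,i}$ fires, turn it and all later gates into dummies, then
negate $i$, apply $\gate{j,i}$, and read wire $j$. For a blank slot, read an
extra wire carrying $0$. Pad these circuits, one for each query, to a common
size, and put them side by side on disjoint wires. This gives $\GR\le\CCVN$,
and Lemma~\ref{lem:variants} applies.
\end{proof}

\begin{corollary}\label{cor:php}
$\VCC$ contains $\VTC$, and so proves the pigeonhole principle.
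\end{corollary}

\begin{proof}
Given $X$ and $n$, take $n$ items and $n$ choosers. Chooser $y$ has the list
$0,\dots,n-1$ if $X(y)=1$, and a blank list otherwise. By induction, the first
$y$ choosers take an initial segment of the items, of some length $c(y)\le y$.
Then $c(0)=0$ and $c(y+1)=c(y)+X(y)$.
\end{proof}

\section{Lexicographical first maximal matching is $\CC$-complete}

\subsection{$\LFMM\le\CCV$ and $\VLFMM\le\CCV$}

\begin{lemma}\label{lem:lfm}
\prv The lfm-matching exists and is unique, and $\LFMM,\VLFMM\le\CCV$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:greedy} with the bottom nodes as choosers and the top
nodes as items. Slot $j$ of a chooser holds top node $j$ if the two are
adjacent, and is blank otherwise.
\end{proof}

\subsection{$\CCV\le\TLFMM$ and $\CCV\le\TVLFMM$}\label{sec:hard}

\begin{lemma}\label{lem:hard}
\prv $\CCV\le\TLFMM$ and $\CCV\le\TVLFMM$.
\end{lemma}

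\begin{proof}
Ignore dummy gates. The other gates cut the wires into \emph{segments}, each
with a value. The top nodes are, in order: the initial segments; for each gate
in turn, the two segments leaving it, maximum first; and one \emph{probe} for
each wire. The bottom nodes are, in order:
\begin{enumerate}
\item for each wire with input $1$, a node adjacent only to its initial
segment;
\item for each gate in turn, with entering segments $p,q$ and leaving segments
$h$ (maximum) and $l$ (minimum), two nodes with neighborhoods $\{p,h,l\}$ and
$\{q,h,l\}$;
\item for each wire, a node adjacent to its last segment and to its probe.
\end{enumerate}
A segment has at most two neighbors from the place where it begins, its
\emph{writers}, and one later neighbor from the place where it ends. So all
degrees are at most three.

We show by induction on the gates that a segment is taken by one of its writers
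iff its value is $1$. This is clear for initial segments. At a gate, $h$ and
$l$ are still free. The node adjacent to $p$ takes $p$ if its value is $0$, and
otherwise finds it taken and passes on to $h,l$. The same holds for $q$. The
first node to pass on takes $h$, and the second takes $l$. So a writer takes
$h$ iff $p\vee q$, and a writer takes $l$ iff $p\wedge q$, as required.

It follows that a wire outputs $1$ iff its probe is matched, that is, iff the
only edge at its probe is in the lfm-matching. This gives both reductions.

To define the graph by a $\SB$-formula, reserve fixed node numbers for every
wire and every gate, and leave unused nodes isolated. The segment of a wire at
a given time is determined by the last earlier non-dummy gate on that wire,
which bounded quantifiers can find.
\end{proof}

\section{Stable marriage is $\CC$-complete}

\subsection{$\TLFMM$ is reducible to $\SM$, $\MOSM$ and $\WOSM$}\label{sec:tosm}

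We use the well-known fact that when all women have the same list, stability
forces the men to choose greedily.

\begin{lemma}\label{lem:tosm}
\prv From a bipartite graph of degree at most three one can construct in $\AC$
an instance of $\SM$ in which every stable marriage, restricted to the nodes of
the graph, is the lfm-matching.
\end{lemma}

\begin{proof}
Let the bottom nodes be $v_0,\dots,v_{a-1}$, and let there be $b$ top nodes.
The men are $v_0,\dots,v_{a-1}$ followed by $b$ extra men. The women are the
top nodes followed by extra women $d_0,\dots,d_{a-1}$. Everyone lists the other
sex in this order, except that $v_i$ moves his neighbors and $d_i$ to the
front, keeping their relative order. At most four entries move, and any other
entry is shifted by the number of moved entries that used to follow it. So the
lists are $\SB$-definable.

In a stable marriage, any woman whom a man prefers to his wife is married to an
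earlier man. His wife is therefore the first woman on his list who is not
married to an earlier man. By induction on $i$, the wife of $v_i$ is his
partner in the lfm-matching if he has one, and is $d_i$ otherwise.
\end{proof}

\subsection{$\MOSM$ and $\WOSM$ are reducible to $\CCV$}

Fix an instance with $n$ men and $n$ women. Let $r(m,w)$ be the position of $w$
on the list of $m$. When $r(m,w)>0$, let $w^-$ be the woman just before $w$ on
that list; the man $m$ will be clear from the context.

\subsubsection{The Gale--Shapley algorithm as a greedy procedure}

In round $0$ of the algorithm, every man proposes to his first choice. In each
round every woman holds the best proposal she has received so far and rejects
the others. A man who has just been rejected proposes to his next choice in the
following round. For a set $P$ of proposals $(m,w)$, the rejected and the held
ones are
\[
R(P)=\{(m,w)\in P \mid w \text{ prefers to $m$ some $m'$ with } (m',w)\in P\},
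\qquad H(P)=P\setminus R(P).
\]
So the sets $P_t$ of all proposals made up to round $t$ are described by
\begin{equation}\label{eq:gs}
(m,w)\in P_t \iff r(m,w)=0,\ \text{ or }\ t>0 \text{ and } (m,w^-)\in R(P_{t-1}).
\end{equation}
Put $T=n^2+1$, and call a sequence $P_0,\dots,P_T$ satisfying \eqref{eq:gs} a
\emph{run}.

We now define an instance of $\GR$. It has an item $m_s$ for each man $m$ and
each $s\le T$, and a chooser $w_t$ for each woman $w$ and each $t\le T$. The
choosers are ordered by $t$ and then by $w$, and those with subscript $t$ form
\emph{round} $t$. The list of $w_t$ is the preference list of $w$, with
\[
\text{each man $m$ replaced by the item } m_{t-r(m,w)},
\]
or by a blank if $t<r(m,w)$. This instance is $\SB$-definable.

For example, let the men $a,b,c$ have the lists $xyz$, $xyz$, $yxz$, and let
the women $x,y,z$ have the lists $cab$, $bca$, $abc$. The choosers' lists and
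the items they take are as follows.
\[
\begin{array}{c|l|ccccc}
 & \text{list} & t=0 & t=1 & t=2 & t=3 & t=4\\ \hline
x_t & c_{t-1},\ a_t,\ b_t & a_0 & a_1 & c_1 & c_2 & c_3\\
y_t & b_{t-1},\ c_t,\ a_{t-1} & c_0 & b_0 & b_1 & b_2 & b_3\\
z_t & a_{t-2},\ b_{t-2},\ c_{t-2} & - & - & - & - & a_2
\end{array}
\]
With the subscripts erased, the columns show the proposals held in the
successive rounds of the Gale--Shapley algorithm.

\begin{lemma}\label{lem:sim}
\prv In the outcome of this instance, let $P_t$ be the set of pairs $(m,w)$ such
that $t\ge r(m,w)$ and $m_{t-r(m,w)}$ is not taken before round $t$. Then
$P_0,\dots,P_T$ is a run, and $w_t$ takes a copy of $m$ iff $(m,w)\in H(P_t)$.
\end{lemma}

\begin{proof}
The item $m_s$ is on the list of $w_t$ iff $r(m,w)=t-s$, so it is on at most
one list in each round. Hence the items that $w_t$ finds free are the copies of
exactly those men $m$ with $(m,w)\in P_t$. She takes the copy of her favorite,
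which proves the second claim.

We check \eqref{eq:gs}. If $r(m,w)=0$, then $m_t$ is on no list before round
$t$, so both sides hold. If $t<r(m,w)$, both sides fail. In the remaining case
$m_{t-r(m,w)}$ is also on the list of $w^-_{t-1}$, because
$r(m,w^-)=r(m,w)-1$. It is free at the start of round $t$ iff it was free at
the start of round $t-1$ and $w^-_{t-1}$ did not take it. That is,
$(m,w)\in P_t$ iff $(m,w^-)\in P_{t-1}\setminus H(P_{t-1})=R(P_{t-1})$.
\end{proof}

\subsubsection{Correctness of the algorithm}

What remains is the theorem of Gale and Shapley \cite{GS62}. We include the
classical argument to show that it can be carried out in $\VCC$.

\begin{lemma}\label{lem:gs}
\prv For any run, $H(P_T)$ is the man-optimal stable marriage.
\end{lemma}

\begin{proof}
\emph{Termination.} The map $R$ is monotone, so $P_t\subseteq P_{t+1}$ by
\eqref{eq:gs} and induction. If all $T$ of these inclusions were strict,
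sending $t$ to the least pair in $P_{t+1}\setminus P_t$ would inject $n^2+1$
numbers into $n^2$ pairs. So two consecutive sets are equal, and by
\eqref{eq:gs} the run is constant from there on. Write $P=P_T=P_{T-1}$ and
$M=H(P)$. By \eqref{eq:gs} and induction along the list of $m$,
\begin{equation}\label{eq:end}
(m,w)\in P \iff (m,w')\in R(P) \text{ for every $w'$ whom $m$ prefers to $w$}.
\end{equation}

\emph{$M$ is a marriage.} A woman has one partner in $M$ if she occurs in $P$,
and none otherwise. By \eqref{eq:end}, a man has at most one. Suppose that $m$
has none. Then all his proposals are rejected, so by \eqref{eq:end} and
induction he proposes to every woman. The $n$ women are then matched to the
other $n-1$ men, contrary to the pigeonhole principle. So all men are matched,
and by the same principle so are all women.

\emph{$M$ is stable.} If $m$ prefers $w$ to his wife, then $(m,w)\in R(P)$ by
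\eqref{eq:end}, so $w$ prefers her husband to $m$.

\emph{$M$ is man-optimal.} Let $S$ be any stable marriage, and let $Q$ be the
set of pairs $(m,w)$ such that $m$ likes $w$ at least as much as his wife in
$S$. No pair $(m,w)\in S$ lies in $R(Q)$: otherwise $w$ prefers some $m'$ with
$(m',w)\in Q$, and then $m'$ and $w$ prefer each other to their spouses in $S$.
We show $P_t\subseteq Q$ by induction. All first choices are in $Q$. If
$P_{t-1}\subseteq Q$ and $(m,w^-)\in R(P_{t-1})$, then
$(m,w^-)\in R(Q)\subseteq Q\setminus S$. So $w^-$ comes strictly before the
wife of $m$ on his list, and $(m,w)\in Q$. Thus $M\subseteq P_T\subseteq Q$.
\end{proof}

\begin{theorem}\label{thm:gs}
\prv On every instance the Gale--Shapley algorithm has a run, and it ends with
the man-optimal stable marriage. Moreover $\MOSM,\WOSM\le\CCV$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:greedy} and~\ref{lem:sim} give a run. By Lemmas~\ref{lem:sim}
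and~\ref{lem:gs}, a pair $(m,w)$ is in the man-optimal marriage iff $w_T$ takes
the item in her slot for $m$. So $\MOSM\le\GR\le\CCV$. For $\WOSM$, exchange
the sexes.
\end{proof}

We can now collect the reductions.

\begin{theorem}[Cook, L\^e and Ye]\label{thm:main}
\prv The problems $\CCV$, $\CCVN$, $\TCV$, $\LFMM$, $\TLFMM$, $\VLFMM$,
$\TVLFMM$, $\MOSM$ and $\WOSM$ are equivalent under many-one $\AC$-reductions,
in both their decision forms and their search forms. The problem $\SM$ is
equivalent under many-one $\AC$-reductions to each of these search forms.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:variants} covers $\CCVN$ and $\TCV$. Lemmas~\ref{lem:hard}
and~\ref{lem:lfm} give
\[
\CCV\le\TLFMM\le\LFMM\le\CCV,\qquad \CCV\le\TVLFMM\le\VLFMM\le\CCV.
\]
Lemma~\ref{lem:tosm} applies to every stable marriage, in particular to the two
optimal ones. With Theorem~\ref{thm:gs} it gives
$\TLFMM\le\MOSM\le\CCV$ and $\TLFMM\le\WOSM\le\CCV$. Finally, the search form
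of $\TLFMM$ reduces to $\SM$ by Lemma~\ref{lem:tosm}, and $\SM$ reduces to the
search form of $\MOSM$ by the identity map.
\end{proof}

\section{Conclusion and future work}

The Gale--Shapley algorithm appears to need fan-out, because a proposal on hold
is compared again and again. Sending a new copy of each man in every round
supplies a separate bit for each of these comparisons. The algorithm then runs
on a comparator circuit with $O(n^3)$ wires and $O(n^4)$ gates, and its usual
correctness proof goes through in $\VCC$. This answers the question raised in
\cite[Section~7]{CLY11}.

The circuit spends $n^2$ gates on every round, even when only one proposal is
new. It would be interesting to know whether the optimal marriages have
substantially smaller comparator circuits, and whether a similar use of copies
gives a direct treatment of the stable roommates problem.

\begin{thebibliography}{9}

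\bibitem{Ada00}
H.~Adachi.
\newblock On a characterization of stable matchings.
\newblock \emph{Economics Letters}, 68(1):43--49, 2000.

\bibitem{CFL14}
S.A.~Cook, Y.~Filmus, and D.T.M.~L\^e.
\newblock The complexity of the comparator circuit value problem.
\newblock \emph{ACM Transactions on Computation Theory}, 6(4), 2014.
\newblock arXiv:1208.2721.

\bibitem{CLY11}
S.A.~Cook, D.T.M.~L\^e, and Y.~Ye.
\newblock Complexity classes and theories for the comparator circuit value
problem.
\newblock arXiv:1106.4142, 2011.

\bibitem{CN10}
S.~Cook and P.~Nguyen.
\newblock \emph{Logical Foundations of Proof Complexity}.
\newblock Cambridge University Press, 2010.

\bibitem{Fle03}
T.~Fleiner.
\newblock A fixed-point approach to stable matchings and some applications.
\newblock \emph{Mathematics of Operations Research}, 28(1):103--126, 2003.

\bibitem{GS62}
D.~Gale and L.S.~Shapley.
\newblock College admissions and the stability of marriage.
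\newblock \emph{The American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{HM05}
J.W.~Hatfield and P.R.~Milgrom.
\newblock Matching with contracts.
\newblock \emph{American Economic Review}, 95(4):913--935, 2005.

\bibitem{MS92}
E.W.~Mayr and A.~Subramanian.
\newblock The complexity of circuit value and network stability.
\newblock \emph{Journal of Computer and System Sciences}, 44(2):302--323, 1992.

\bibitem{Sub94}
A.~Subramanian.
\newblock A new approach to stable matching problems.
\newblock \emph{SIAM Journal on Computing}, 23(4):671--700, 1994.

\end{thebibliography}

\end{document}
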